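\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\X}{{\cal X}}
\newcommand{\D}{{\cal D}}
\newcommand{\V}{{\cal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vd}{v\!\cdot\!\partial}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Detection of Rough Light--Like Signals in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the relative motion of neighbouring test particles in light--like signals whose fronts may cross, focus or be absent altogether. The connection may be unbounded and the curvature is only a distribution. In wave coordinates we require of the connection a square--Dini condition in mean square along world lines, and we allow Dini continuous matter and null shells. Finitely many crossing signals of finite energy are covered in any gauge. We prove: (a) Time--like geodesics are unique, they depend differentiably on data prepared before the signal, and their deviation obeys an exact linear law governed by one square integrable symmetric matrix; (b) The velocity kicks that occur in vacuum are exactly the symmetric trace--free matrices, whereas one smooth front produces only singular ones. The laws of Barrab\`es and Hogan are a special case. Examples show that the Dini condition on the matter and the finite energy condition on crossing signals are sharp.
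\end{abstract}

\section{Introduction}

A gravitational signal is observed through the relative motion that it produces in freely falling bodies. A sudden burst is usually idealised by concentrating the curvature on a null hypersurface, which then carries an impulsive wave and a shell of null matter \cite{BI}. Barrab\`es and Hogan \cite{BH} computed the response of test particles to such a signal, to first order in the time since its arrival. They found that anisotropic stress in the shell pushes particles out of the front, and that the energy of the shell reduces the distortion caused by the wave.

Their calculation needs one smooth front with smooth geometry on either side. However fronts cross, focus and form caustics, where the amplitude may be unbounded, and radiation need not be organised into fronts at all. The curvature then has no evident restriction to a world line. It is not clear that a particle has a unique path, or that the response of a detector is linear in its size. We prove both, under assumptions which in vacuum come within a logarithm of asking that the energy flux past each observer be finite.

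Section 2 states two alternative assumptions, (E) and (F). The first uses Einstein's equations and does not refer to fronts. The second describes finitely many crossing signals of finite energy and uses no field equation. In section 3 we show that under either of them the tidal field can be integrated along a world line. Section 4 derives our main result:

(a) Time--like geodesics are unique and depend differentiably on data prepared before the signal. Along every such geodesic, and for finite times, the deviation $X$ obeys
\[
\dot X=Y+KX\ ,\qquad \dot Y=-K\dot X\ ,
\]
where $Y$ is continuous and $K$ is a square integrable symmetric matrix which can be measured with test particles.

A jump of $K$ is a velocity kick. Sections 4 and 5 also give:

(b) In vacuum $\tr K$ is constant, and every symmetric trace--free matrix occurs as a kick. A kick can occur at the focus of a wave whose fronts carry no impulse.

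Section 6 shows that two of our assumptions cannot be weakened. We take the space--time as given and do not construct solutions through general caustics. We do not know whether the square--Dini condition in (E) is optimal in vacuum.

The analysis of \cite{BH} has been extended to null congruences \cite{OD} and to horizon shells \cite{BKB}, still for one smooth front. Geodesics are known to be unique in explicit families of impulsive waves \cite{PSSS}. For general Lipschitz metrics they exist but need not be unique \cite{SS}. Reintjes and Temple \cite{RT} prove uniqueness for rough connections if the full Riemann tensor is in $W^{1,p}$, $p>4$, which excludes impulses. Luk and Rodnianski \cite{LR} construct interacting waves and shells with square integrable connection, and their work suggests our choice of norms. The mechanism we use is that a massive particle cannot keep pace with radiation. It was exploited in electrodynamics by Glassey and Strauss \cite{GS}, and by Jabin and Masmoudi \cite{JM}, who obtain a flow for almost every initial condition. The variable $Y$ is the quasi--derivative of Sturm--Liouville theory \cite{SaSh}.

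\section{Assumptions on the Signal}

We work in a convex coordinate patch $U\subset\mathbb R^4$, of any size, with a continuous metric $g$ of signature $(-+++)$. Fix a compact convex set $\V$, with non--empty interior, of vectors that are future time--like at every point of $U$. A Lipschitz curve $c$ with $\dot c\in\V$ is called {\it admissible}. We treat $v\in\V$ as a parameter and write $\vd=v^\alpha\p_\alpha$.

For continuous $f$ of compact support in $\mathbb R^4$ and $p=1,2$ put
\begin{equation}
\|f\|_p=\sup_{c\ {\rm admissible}}\left(\int_{\mathbb R}|f(c(\tau))|^p\,d\tau\right)^{1/p}\ .
\end{equation}
If $f$ also depends on $v$ we require $\p_vf$ to be continuous and replace $|f|$ by $\max_v(|f|+|\p_vf|)$. Let $\X_p$ be the completion in this norm. A function on $U$ belongs to $\X_p$, or to any class below, if its product with every cutoff $\chi\in C_c^\infty(U)$ does.

We have $\|fh\|_1\le\|f\|_2\|h\|_2$. The norm is translation invariant, so convolution with an integrable function is bounded. The standard mollifications $f_\eps=\rho_\eps*f$ converge to $f$ in norm, and hence $f$ is determined by the distribution it defines. Each $f\in\X_p$ has a trace $f(c,\dot c)\in L^p$ on each admissible curve. This trace depends continuously on $f$, and on $c$ in the $C^1$ topology. These statements are clear for continuous $f$ and follow in general by density.

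We always assume $\p g\in\X_2$. Then $g$ is $H^1$ along admissible curves and the chain rule holds there. Two points at distance $r$ can be joined to a third by admissible segments of length $O(r)$, so $g$ is locally H\"older continuous with exponent $1/2$. The curvature is defined as a distribution \cite{GT}.

Put $\delta_yf(x)=f(x-y)-f(x)$ and $\omega_f(r)=\sup_{|y|\le r}\|\delta_yf\|_p$. We say that $f\in\X_p$ is {\it Dini}, written $f\in\D_p$, or that $f\in\X_2$ is {\it square--Dini}, if respectively
\begin{equation}
\int_0^1\omega_f(r)\,\frac{dr}{r}<\infty\ ,\qquad \int_0^1\omega_f(r)^2\,\frac{dr}{r}<\infty\ .
\end{equation}
The second condition is weaker than the first. Both are preserved by multiplication with H\"older functions. For a plane wave profile $f=b(t-z)$ the second holds if $\int|\hat b(\nu)|^2\log(2+|\nu|)\,d\nu<\infty$. With $\Gamma_\mu=g_{\mu\nu}g^{\alpha\beta}\Gamma^\nu_{\alpha\beta}$, we assume one of the following.

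\medskip\noindent
{\bf (E)} {\it $\p g$ is square--Dini, $\Gamma_\mu\in\D_2$, and for all $v\in\V$}
\begin{equation}\label{matter}
R_{\mu\nu}v^\mu v^\nu=\vd\,W(x,v)+B(x,v)\ ,\qquad W\in\D_2\ ,\quad B\in\D_1\ .
\end{equation}

\noindent
{\bf (F)} {\it $g=G(x,F_1(u_1),\dots,F_n(u_n))$, where $G$ and the $u_j$ are smooth, $\vd\,u_j>0$ for $v\in\V$, and the profiles $F_j$, which may be vector valued, are in $H^1_{\rm loc}(\mathbb R)$.}

\medskip
The inequality $\vd\,u_j>0$ holds for any retarded time. The signal of \cite{BH} is the case $n=1$, $F(u)=u_+=\max(u,0)$ of (F).

The condition on $\Gamma_\mu$ in (E) is empty in wave coordinates, and it is automatic when $\p g\in\D_2$. Equation (\ref{matter}) holds in vacuum and for a H\"older continuous Ricci tensor. It also allows any finite number of shell terms $s_{\mu\nu}\delta(u)$, with $s$ smooth and $u$ as in (F). For these take $W=\vartheta(u)\,s_{\mu\nu}v^\mu v^\nu/(\vd\,u)$, with $\vartheta$ the step function.

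A simple criterion covers fronts of arbitrary shape. Let $\Sigma$ be a finite union of closed achronal sets and $d$ the coordinate distance from $\Sigma$. Suppose that $g$ is $C^2$ off $\Sigma$ and that locally
\begin{equation}\label{crit}
|\p g|\le C\,d^{-\beta}\ ,\qquad|\p^2g|\le C\,d^{-\beta-1}\ ,\qquad 0\le\beta<\tfrac12\ .
\end{equation}
By achronality, two points of an admissible curve within distance $r$ of the same piece of $\Sigma$ differ in parameter by $O(r)$. So the curve meets $\Sigma$ finitely often and spends a time $O(r)$ in $\{d\le r\}$. In particular the distributional and classical $\p g$ agree. Multiply $\p g$ by a Lipschitz function of $d/r$ which is zero for $d\le r$ and one for $d\ge2r$. This changes $\p g$ by $O(r^{1/2-\beta})$ in norm. The result is continuous, and a translation by $|y|\le r$ changes it by at most $Cr(d+r)^{-\beta-1}$. Integration along the curve gives $\omega_{\p g}(r)=O(r^{1/2-\beta})$. Thus {\it (\ref{crit}) implies $\p g\in\D_2$, and so the first two conditions of (E)}.

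\section{The Tidal Field along a World Line}

Put $\varphi=g_{\mu\nu}v^\mu v^\nu$. The difficult part of the tidal field is $\p_\alpha\p_\beta\varphi$, the analogue of the Hessian of the Newtonian potential. Fix any $M$ and call an admissible curve {\it regular} if $\|\ddot c\|_{L^2}\le M$. Consider regular curves defined on $[0,\tau_1]$ and lying in a fixed compact subset of $U$. Let $q^\eps_{\alpha\beta}[c]$ be the primitive, with mean zero, of $\frac12(\p_\alpha\p_\beta\varphi_\eps)(c,\dot c)$. This section proves:

\medskip\noindent
{\bf (T)} {\it As $\eps\to0$, $q^\eps[c]$ converges in $L^2$ to a limit $q[c]$, uniformly in $c$.}

\medskip\noindent
It follows that $q[c]$ depends continuously on the regular curve $c$ in the $C^1$ topology, since each $q^\eps[c]$ does. We shall often use, for $Q$ smooth in $x$,
\begin{equation}\label{chain}
(\vd\,Q)(c,\dot c)=\frac{d}{d\tau}Q(c,\dot c)-\ddot c\cdot\p_vQ(c,\dot c)\ .
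\end{equation}

Assume first (F), and put $n_j=\p u_j$. Then
\begin{equation}\label{had}
\p_\alpha g_{\mu\nu}=\sum_j\gamma^j_{\mu\nu}\,n_{j\alpha}+k_{\alpha\mu\nu}\ ,\qquad\gamma^j=\frac{\p G}{\p F_j}\,F_j'(u_j)\ ,
\end{equation}
with $k$ continuous and $\p k\in\X_2$. Since $u_j$ increases at a uniform rate on admissible curves, $\gamma^j\in\X_2$. The only term of $\p_\beta\gamma^j$ that need not be in $\X_1$ contains $F_j''$ and is proportional to $n_{j\beta}$. Hence $\p_\beta\gamma^j-n_{j\beta}\,(\vd\,\gamma^j)/(v\cdot n_j)\in\X_1$, as one checks by approximating the $F_j$ in $H^1$. Therefore
\begin{equation}\label{QF}
\tfrac12\p_\alpha\p_\beta\varphi-\vd\,Q_{\alpha\beta}\in\X_1\ ,\qquad Q_{\alpha\beta}=\sum_j\frac{\gamma^j(v,v)\,n_{j\alpha}n_{j\beta}}{2\,v\cdot n_j}\in\X_2\ .
\end{equation}
Mollifying and using (\ref{chain}) gives (T), with $q[c]-Q(c,\dot c)$ continuous.

For the rest of the section assume (E). We start from the standard identity
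\begin{equation}\label{ric}
R_{\mu\nu}=-\tfrac12\p_\alpha(g^{\alpha\beta}\p_\beta g_{\mu\nu})+\p_{(\mu}\Gamma_{\nu)}+({\rm terms\ quadratic\ in\ }\p g)\ ,
\end{equation}
which extends to our metrics by mollification. Fix a cutoff $\chi$ and put $\tilde g=\chi g$, $\tilde\varphi=\chi\varphi$. The form $g^{\alpha\beta}$ is positive on covectors that annihilate a time--like $v$. So for a large constant $\lambda$ the matrix
\begin{equation}
e^{\alpha\beta}(x,v)=g^{\alpha\beta}(x)+\lambda\,v^\alpha v^\beta
\end{equation}
is uniformly positive near the support of $\chi$. Outside that support we interpolate it to $\delta^{\alpha\beta}$ with another cutoff. Contracting (\ref{ric}) with $v^\mu v^\nu$ and using (\ref{matter}) gives a Poisson equation on $\mathbb R^4$,
\begin{equation}\label{poisson}
\p_\alpha(e^{\alpha\beta}\p_\beta\tilde\varphi)=\vd\,W_1+B_1\ ,\qquad W_1=\chi\,(2\Gamma_\mu v^\mu-2W+\lambda\,\vd\,\varphi)\ .
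\end{equation}
Here $B_1$ is a member of $\D_1$ plus terms linear and quadratic in $\p g$, with compactly supported H\"older coefficients that are smooth in $v$.

Next apply (\ref{matter}) to ten fixed vectors whose squares span the symmetric tensors. This writes every component $R_{\mu\nu}$ as the divergence of a member of $\D_2$ plus a member of $\X_1$. So (\ref{ric}) also gives, for each component of $\tilde g$,
\begin{equation}\label{wave}
\p_\alpha(e^{\alpha\beta}\p_\beta\tilde g)=\lambda\,(\vd)^2\tilde g+\p_\alpha V^\alpha+B_2\ ,\qquad V^\alpha\in\D_2\ ,\quad B_2\in\X_1\ ,
\end{equation}
with $V^\alpha$ and $B_2$ compactly supported.

We analyse these equations by dyadic decomposition. A {\it kernel} is a Schwartz function $N$ whose Fourier transform is supported in an annulus about the origin. A family of kernels is bounded if it is bounded in the Schwartz space and has a common annulus. For $k\ge1$ put $N_k(y)=2^{4k}N(2^ky)$. Then $\int N_k=0$ and $|N_k|\le Cm_k$, where $m_k=2^{4k}(1+2^k|y|)^{-5}$. Hence
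\begin{equation}
\|N_k*f\|_p\le C\,\omega_k(f)\ ,\qquad\omega_k(f)=\int m_k(y)\,\omega_f(|y|)\,dy\ .
\end{equation}
Since $\sum_km_k\le C|y|^{-4}(1+|y|)^{-1}$, we have $\sum\omega_k(f)<\infty$ if $f$ is Dini. If $f$ is square--Dini then $\sum\int m_k\,\omega_f^2<\infty$, and so $\sum\omega_k(f)^2<\infty$.

Freezing the coefficients at the point $x$ of evaluation gives, for $h=\tilde g$ or $\tilde\varphi$,
\begin{eqnarray}
e^{\gamma\delta}(x,v)\,N_k*\p_\gamma\p_\delta h&=&N_k*\p_\gamma(e^{\gamma\delta}\p_\delta h)+C_k\ ,\label{freeze}\\
C_k&=&\int_0^1\!d\theta\int(y^\sigma\p_\gamma N)_k(y)\,\p_\sigma e^{\gamma\delta}(x-\theta y)\,\p_\delta h(x-y)\,dy\ .\nonumber
\end{eqnarray}
In particular $\|C_k\|_1\le C$. We allow $N$ to depend smoothly on a positive matrix $e$, which is set equal to $e(x,v)$ after the convolution. Along a regular curve we take $v=\dot c$, and then $\dot e$ is bounded in $L^2$.

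Call a compactly supported square--Dini function $f$ {\it good} if $\sum_k(N_k*f)(c,\dot c)$ converges in $L^2(d\tau)$, uniformly over regular curves defined on $\mathbb R$ and over bounded families of kernels. Curves on finite intervals are extended by straight lines. Members of $\D_2$ are good by absolute convergence. If $f$ is good and $a$ is H\"older continuous in $x$, then $af$ is good, because $N_k*(af)-a\,N_k*f$ decays geometrically in $\X_2$. The convergence persists for kernels depending on $e$. To see this, expand the kernel in a Fourier series in $e$, whose coefficients decrease rapidly.

The main step is to show that {\it $\p\tilde g$ is good}. Given $N$, define the kernel $L$ by $N=e^{\gamma\delta}\p_\gamma\p_\delta L$. Put $f_k(\tau)=(N_k*\p_\sigma\tilde g)(c(\tau))$ and $\omega_k=\omega_k(\p\tilde g)$. Then
\[
f_k=2^{-k}\,e^{\gamma\delta}\,(\p_\sigma L)_k*\p_\gamma\p_\delta\tilde g\ .
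\]
Substituting (\ref{freeze}) and (\ref{wave}), and using (\ref{chain}), we obtain
\begin{equation}
f_k=\dot h_k+r_k+r_k'\ ,\quad h_k=\lambda\,2^{-k}(\p_\sigma L)_k*(\vd\,\tilde g)\ ,\quad r_k=(\p_\alpha\p_\sigma L)_k*V^\alpha\ .
\end{equation}
The remainder $r_k'$ collects the terms with $B_2$ and $C_k$, and those in which $d/d\tau$ falls on $v$ or $e$ in $h_k$. Each of them carries the factor $2^{-k}$. Thus
\[
\|\dot f_k\|_{L^2}\le C2^k\omega_k\ ,\quad\|h_k\|_{L^2}\le C2^{-k}\omega_k\ ,\quad\|r_k\|_{L^2}\le C\omega_k(V)\ ,\quad\|r_k'\|_{L^1}\le C2^{-k}\ .
\]
These bounds say that radiation of wavelength $2^{-k}$ oscillates at frequency about $2^k$ in proper time, so that different scales are almost orthogonal. To use this, let $P_k$ project functions of $\tau$ onto frequencies $|\nu|\le2^k$. We have $\sum_{2^k<|\nu|}4^k/\nu^2\le C$ and $\sum_{2^k\ge|\nu|}\nu^2/4^k\le C$. The Plancherel and Cauchy--Schwarz inequalities therefore give, for sums over any finite set of $k$,
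\[
\Big\|\sum(1-P_k)f_k\Big\|_{L^2}^2\le C\sum4^{-k}\|\dot f_k\|_{L^2}^2\ ,\qquad
\Big\|\sum P_k\dot h_k\Big\|_{L^2}^2\le C\sum4^k\|h_k\|_{L^2}^2\ .
\]
Also $\|P_kr_k'\|_{L^2}\le C2^{k/2}\|r'_k\|_{L^1}$. Writing $f_k=(1-P_k)f_k+P_k(\dot h_k+r_k+r_k')$ we find
\begin{equation}
\Big\|\sum f_k\Big\|_{L^2}\le C\Big(\sum\omega_k^2\Big)^{1/2}+C\sum\left(\omega_k(V)+2^{-k/2}\right)\ .
\end{equation}
The series on the right converge, so $\p\tilde g$ is good. The cutoff was arbitrary. Hence $W_1$, $\p_vW_1$, $\p e$ and $\p\tilde\varphi$ are all good.

Now let $f$ and $h$ be good and $0<\theta\le1$. Because $\int N_k=0$,
\begin{eqnarray}
\int N_k(y)f(x-\theta y)h(x-y)\,dy&=&f\,N_k*h+h\int N_k(y)f(x-\theta y)\,dy\nonumber\\
&&+\int N_k(y)\,\delta_{\theta y}f\,\delta_yh\,dy\ .\label{prod}
\end{eqnarray}
The last term is absolutely summable in $\X_1$ by the square--Dini condition. In the second term write $\theta=2^{-j}\theta'$ with $\frac12<\theta'\le1$. The integral is then $N'_{k+j}*f$, where $N'(y)=\theta'^{-4}N(y/\theta')$ ranges over a bounded family. So the sum of (\ref{prod}) over $k$ converges in $L^1$ on regular curves, uniformly in the curve and in $\theta$. It follows that $\sum N_k*B_1$ and $\sum C_k$ converge in this sense.

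Finally take a Littlewood--Paley decomposition $\delta=\Pi_0+\sum_{k\ge1}\Pi_k$, with $\Pi_0$ a Schwartz function and $\Pi$ a kernel. For fixed $\alpha,\beta$ define $N$ by $\hat N(\xi)=\xi_\alpha\xi_\beta\hat\Pi(\xi)/(e^{\gamma\delta}\xi_\gamma\xi_\delta)$. Then (\ref{freeze}), (\ref{poisson}) and (\ref{chain}) give, along $c$,
\begin{eqnarray}
\p_\alpha\p_\beta(\Pi_k*\tilde\varphi)&=&\frac{d}{d\tau}(N_k*W_1)-\ddot c\cdot(N_k*\p_vW_1)-\dot e\cdot\big((\p_eN)_k*W_1\big)\nonumber\\
&&+N_k*B_1+C_k\ .
\end{eqnarray}
The sum of $N_k*W_1$ converges in $L^2$ and the sums of the other four terms converge in $L^1$. So the mean zero primitives of the left side form a series which converges in $L^2$, uniformly in $c$. Translates of regular curves are regular. By averaging over them, the tail of this series remains small when $\tilde\varphi$ is replaced by $\tilde\varphi_\eps$, uniformly in $\eps$. Each of the finitely many other terms is smooth in $x$ and converges uniformly as $\eps\to0$. Taking $\chi=1$ near the given compact set, we conclude that {\it each of (E) and (F) implies (T)}.

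\section{Response of the Test Particles}

A geodesic is an admissible curve with absolutely continuous velocity which satisfies $\ddot x^\mu=-\Gamma^\mu_{\alpha\beta}(x)\,\dot x^\alpha\dot x^\beta$, with the connection understood as a trace. By the chain rule $g(\dot x,\dot x)$ is constant and, with $p_\alpha=g_{\alpha\beta}\dot x^\beta$,
\begin{equation}\label{geo}
\dot p_\alpha=\tfrac12\,\p_\alpha\varphi(x,\dot x)\ .
\end{equation}
The connection of $g_\eps$ converges to that of $g$ in $\X_2$. So the admissible geodesics of $g$ and of $g_\eps$ in a compact set are regular, with a common $M$. In particular $|\dot x(\tau)-\dot x(0)|\le M\tau^{1/2}$. If $\dot x(0)$ is interior to $\V$, the $g_\eps$--geodesics therefore remain admissible for a time independent of $\eps$. A subsequence converges in $C^1$, and by continuity of traces its limit is a geodesic of $g$.

To prove uniqueness let $x_0$ and $x_1$ be geodesics with the same initial data. Put $Z=x_1-x_0$ and $x_\theta=x_0+\theta Z$. These curves are regular by convexity. Define $L^2$ functions of $\tau$ by
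\[
\bar q=\int_0^1\!q[x_\theta]\,d\theta\ ,\quad
A_{\alpha\beta}=\int_0^1\!\p_\alpha g_{\beta\mu}(x_\theta)\,\dot x_\theta^\mu\,d\theta\ ,\quad
A'_{\alpha\beta}=\int_0^1\!\p_\beta g_{\alpha\mu}(x_\theta)\,\dot x_0^\mu\,d\theta\ .
\]
Apply the fundamental theorem of calculus in $\theta$ to $\frac12\p_\alpha\varphi_\eps(x_\theta,\dot x_\theta)$ and to $g_\eps(x_\theta)$, and let $\eps\to0$ using (T). With (\ref{geo}) this gives, as distributions,
\[
\dot p_1-\dot p_0=\frac{d}{d\tau}(\bar qZ)+(A-\bar q)\dot Z\ ,\qquad p_1-p_0=g(x_1)\dot Z+A'Z\ .
\]
Thus $y=p_1-p_0-\bar qZ$ is absolutely continuous and
\begin{equation}
\dot Z=g(x_1)^{-1}\left(y+(\bar q-A')Z\right)\ ,\qquad\dot y=(A-\bar q)\dot Z\ .
\end{equation}
This is a linear system for $(Z,y)$ with integrable coefficients. Since $Z=O(\tau)$ and $\bar q\in L^2$, the mean of $|y|$ over $[0,h]$ tends to zero with $h$, so $y(0)=0$. Gronwall's inequality gives $Z=0$.

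Uniqueness implies stability. Let $x$ be a geodesic on $[0,\tau_1]$ with velocity interior to $\V$. Take geodesics of $g$, or of $g_\eps$ with $\eps\to0$, whose initial data tend to those of $x$. Follow each until it first leaves a small $C^1$ neighbourhood of $x$. Every limit is a piece of $x$, so eventually none of them leaves, and they converge to $x$ in $C^1$. By the geodesic and parallel transport equations they also converge in $H^2$, and parallel frames with convergent initial values converge in $H^1$.

Now consider a family $x_s$ of unit speed geodesics, with $x_0=x$, whose initial data are $C^1$ in $s$. Assume that either $g$ is smooth near $x(0)$, or $x_s(0)$ does not depend on $s$. Let $x_{s,\eps}$ be the $g_\eps$--geodesics with the same data, renormalised to unit speed. Let $E_i$, $i=1,2,3$, be parallel orthonormal triads orthogonal to them, with convergent initial values. The field $\p_sx_{s,\eps}$ has a constant component along the velocity $T$, and its triad components obey $\ddot X_i=-R_{i0j0}[g_\eps]\,X_j$. The coordinate formula for the curvature reads
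\begin{eqnarray}
-R_{\alpha\mu\beta\nu}v^\mu v^\nu&=&\tfrac12\p_\alpha\p_\beta\varphi+\vd\,H_{\alpha\beta}+({\rm terms\ quadratic\ in\ }\p g)\ ,\nonumber\\
H_{\alpha\beta}&=&\tfrac12\,v^\mu\,(\p_\mu g_{\alpha\beta}-\p_\alpha g_{\beta\mu}-\p_\beta g_{\alpha\mu})\ .
\end{eqnarray}
By (\ref{chain}), along $x_{s,\eps}$ its right side for $g_\eps$ equals $\dot I^\eps+S^\eps$. Here $I^\eps=q^\eps+H^\eps$, and $S^\eps$ consists of the quadratic terms and $-\dot T\cdot\p_vH^\eps$. Hence $-R_{i0j0}[g_\eps]=\dot K^\eps_{ij}$, where
\begin{equation}\label{K}
K^\eps_{ij}=I^\eps(E_i,E_j)+\int_0^\tau\left\{S^\eps(E_i,E_j)-I^\eps(\dot E_i,E_j)-I^\eps(E_i,\dot E_j)\right\}d\tau'\ .
\end{equation}
Take any sequences $\eps\to0$ and $s\to s_*$, with $s_*$ small. By (T) and stability, $I^\eps$ converges in $L^2$ and the integrand converges in $L^1$. So $K^\eps$ converges in $L^2$ to a symmetric matrix $K$ attached to $x_{s_*}$.

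With $Y=\dot X-K^\eps X$ the deviation equation becomes $\dot X=Y+K^\eps X$, $\dot Y=-K^\eps(Y+K^\eps X)$. The coefficients of this system converge in $L^1$. Its initial values converge too. This is clear if $X(0)=0$. If $g$ is smooth near $x(0)$, then $K^\eps-K^\eps(0)$ converges uniformly on an initial interval, so the $L^2$ convergence of $K^\eps$ forces $K^\eps(0)$ to converge. Thus $\p_sx_{s,\eps}$ converges uniformly in $\tau$. Because the sequences were arbitrary, the convergence is locally uniform in $s$ and the limit is continuous in $s$. That limit is therefore $\p_sx_s$. We have proved result (a):

\medskip
{\it Assume (E) or (F). Every initial event and initial velocity interior to $\V$ determine a unique geodesic. For a family $x_s$ as above, $x_s(\tau)$ is continuously differentiable in $s$ near $s=0$, uniformly on $[0,\tau_1]$. The triad components of $\p_sx_s$ satisfy
\begin{equation}\label{law}
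\dot X=Y+KX\ ,\qquad\dot Y=-K\dot X\ ,
\end{equation}
with $X$ and $Y$ absolutely continuous. The matrix $K$ is symmetric and square integrable, and $\dot K_{ij}$ is the distributional limit of $-R_{i0j0}[g_\eps]$.}

\medskip
Adding a constant matrix to $K$ only redefines $Y$. Where $K$ has a jump $\Delta$, the relative velocity jumps by $\Delta X$, and we call $\Delta$ the {\it kick}. Let $J$ be a matrix whose columns are three independent deviation vectors, and put $\Theta=\dot JJ^{-1}$. By (\ref{law}) the derivative of $\Theta-K$ is $-\Theta^2$, so
\begin{equation}\label{meas}
K=\Theta+\int\Theta^2\,d\tau+{\rm constant}
\end{equation}
as long as $J$ is invertible. Thus three particles near a reference particle measure $K$, and $K$ has a meaning independent of the coordinates and the mollifier.

The trace of $\dot K^\eps$ is $-R_{\mu\nu}[g_\eps]T^\mu T^\nu$. We compare this with the mollified Ricci tensor of $g$ by Friedrichs' argument. By (\ref{ric}), the difference $R_{\mu\nu}[g_\eps]v^\mu v^\nu-(R_{\mu\nu})_\eps v^\mu v^\nu$ consists of $\vd$ of a term tending to zero in $\X_2$, a term tending to zero in $\X_1$, and $-\frac12$ times
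\[
\p_\alpha g_\eps^{\alpha\beta}\,\p_\beta\varphi_\eps+(g_\eps^{\alpha\beta}-g^{\alpha\beta})\,\p_\alpha\p_\beta\varphi_\eps-\int\p_\alpha\rho_\eps(y)\,\delta_yg^{\alpha\beta}\,\p_\beta\varphi(x-y)\,dy\ .
\]
In $\X_1$ the first term tends to $\p_\alpha g^{\alpha\beta}\p_\beta\varphi$ and the last to its negative. The middle term is a product of factors of size $O(\eps)$ and $o(1/\eps)$ in $\X_2$. So the difference contributes nothing to the limit.

Hence {\it $\tr K$ is constant in vacuum, and it is non--increasing if $R_{\mu\nu}v^\mu v^\nu\ge0$ for $v\in\V$}. In the latter case take a cloud at relative rest in a smooth region, so that $J(0)=1$ and $\dot J(0)=0$. The Wronskian $J^T\dot J-\dot J^TJ$ is conserved by (\ref{law}), so $\Theta$ is symmetric. Then (\ref{meas}) gives
\begin{equation}
\frac{d}{d\tau}\log\det J\le-\int_0^\tau\tr(\Theta^T\Theta)\,d\tau'\ ,
\end{equation}
with equality in vacuum, until the cloud focuses. This extends the diminution found in \cite{BH} to finite times, as a statement about volume.

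Wherever (F) holds, the discontinuous part of $K$ is explicit. Let $\pi_jE=E-(n_j\cdot E)\,T/(n_j\cdot T)$ be the projection along $T$ onto the $j$th front. Substituting (\ref{had}) and (\ref{QF}) in (\ref{K}) gives
\begin{equation}\label{kick}
K_{ab}=\tfrac12\sum_j(n_j\cdot T)\,\gamma^j(\pi_jE_a,\pi_jE_b)+({\rm a\ continuous\ matrix})\ .
\end{equation}
Thus {\it the kicks of simultaneous impulsive signals add, whatever their strength}.

For one null front, normalise $n\cdot T=1$ and write $[\p_\alpha g]=\gamma\,n_\alpha$. Take $E_1$ along the direction of propagation and put $\ell=T+E_1$. Then $\pi E_1=\ell$ and $\pi E_A=E_A$ for $A=2,3$. The density, current and pressure of the shell are \cite{BI,Po}
\[
16\pi\sigma=-\gamma_{22}-\gamma_{33}\ ,\qquad16\pi j_A=\gamma(\ell,E_A)\ ,\qquad16\pi P=-\gamma(\ell,\ell)\ .
\]
The wave is the trace--free part $\hat\gamma_{AB}$ of $\gamma_{AB}$. Equation (\ref{kick}) becomes
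\begin{equation}\label{one}
\Delta_{11}=-8\pi P\ ,\qquad\Delta_{1A}=8\pi j_A\ ,\qquad\Delta_{AB}=-4\pi\sigma\,\delta_{AB}+\tfrac12\hat\gamma_{AB}\ .
\end{equation}
The last two equations are the two results of \cite{BH}, where $j_A$ appears as the anisotropic stress. In vacuum (\ref{one}) gives $\Delta E_1=0$, so one smooth front produces only singular kicks.

\section{Colliding and Focusing Signals}

The Khan--Penrose vacuum solution \cite{KP} describes colliding impulsive waves with amplitudes $a$ and $b$, of either sign. It is a smooth function of $au_+$ and $b\bar u_+$, so (F) holds near the collision. To first order in these variables
\begin{equation}
ds^2=-2\,du\,d\bar u+(1+2au_++2b\bar u_+)\,dx^2+(1-2au_+-2b\bar u_+)\,dy^2\ .
\end{equation}
Let a particle pass through $u=\bar u=0$ with $T=\p_u+\p_{\bar u}+\p_x$. An orthonormal triad there is $E_1=-\p_u-\p_x$, $E_2=-\p_{\bar u}-\p_x$, $E_3=\p_y$. By (\ref{kick}) the two waves contribute ${\rm diag}(0,a,-a)$ and ${\rm diag}(b,0,-b)$. So $\Delta={\rm diag}(b,a,-a-b)$. Rotating the triad, and recalling that $\tr K$ is constant in vacuum, we obtain result (b): {\it the kicks that occur in vacuum are exactly the symmetric trace--free matrices}.

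Our second example has a singular front. The Einstein--Rosen metric \cite{ER}
\begin{equation}
ds^2=e^{2(\nu-\psi)}(-dt^2+dr^2)+r^2e^{-2\psi}d\phi^2+e^{2\psi}dz^2
\end{equation}
is a vacuum solution if $\psi_{tt}=\psi_{rr}+\psi_r/r$ and $\nu=\int_0^rr'(\psi_t^2+\psi_r^2)\,dr'$. For a constant $\kappa\ne0$ take $\psi=0$ for $t\le-r$, $\psi=\kappa t$ for $t\ge r$, and
\begin{equation}
\psi=\frac{\kappa}{\pi}\left(t\arccos(-t/r)+\sqrt{r^2-t^2}\right)\qquad{\rm for}\ |t|<r\ .
\end{equation}
In the last region $\psi_t=(\kappa/\pi)\arccos(-t/r)$ and $\psi_r=(\kappa/\pi)\sqrt{1-t^2/r^2}$, and the wave equation is easily checked.

In Cartesian coordinates $\p g$ is bounded, and it is continuous except on the focal line $t=r=0$. The metric is smooth for $|t|>r$. For $|t|<r$ we have $\p^2g=O((r^2-t^2)^{-1/2})$ locally, which is integrable. So the vacuum equations hold as distributions. The fronts $t=\pm r$ are achronal and (\ref{crit}) holds with $\beta=0$. Hence (E) holds, and $\gamma=0$ on every smooth part of the fronts.

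The axis is a geodesic, with $e^{-\kappa t}=1-\kappa\tau$ for $t>0$. By symmetry $K$ is diagonal along it, up to a constant, with $K_{xx}=K_{yy}$. Translation in $z$ gives the deviation $X_z=e^{\psi}$. The one--dimensional form of (\ref{meas}) then determines $K_{zz}$, and the constancy of $\tr K$ determines the rest:
\begin{equation}
K=\vartheta(\tau)\,\kappa\,\frac{1+\kappa\tau}{1-\kappa\tau}\;{\rm diag}\left(-\tfrac12,-\tfrac12,1\right)\ .
\end{equation}
For particles initially at rest, the solution of (\ref{law}) for $t>0$ is
\begin{equation}
X_{x,y}=e^{-\kappa t/2}\cos\left(\tfrac{\sqrt3}{2}\kappa t\right)X_{x,y}(0)\ ,\qquad X_z=e^{\kappa t}X_z(0)\ .
\end{equation}
Thus {\it a vacuum wave with no impulse on its fronts gives a finite kick in all three directions at its focus}. An observer who interpreted this kick with (\ref{one}) would wrongly infer a shell with $\sigma=-P=\kappa/8\pi$.

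\section{Sharpness of the Assumptions}

We first show that the Dini condition on the matter is needed. Let $\omega$ be a smooth concave increasing function on $(0,1]$ with $\omega(0+)=0$, $|r^2\omega''|\le C\omega$ and $\int_0^1\omega(r)\,dr/r=\infty$. An example is $1/\log(e^2/r)$. With polar coordinates $r,\phi$ in the $(x,y)$ plane put $L(r)=\int_r^1\omega(r')\,dr'/r'$ and
\begin{equation}
ds^2=-(1+2\Phi)\,dt^2+(1-2\Phi)(dx^2+dy^2+dz^2)\ ,\quad\Phi=-\tfrac12(x^2-y^2)\,L(r)\ .
\end{equation}
Near $r=0$ the derivative $\p g$ is H\"older continuous. The Ricci tensor is $\nabla^2\Phi\,\delta_{\mu\nu}$ plus terms of the types $\Phi\,\p^2\Phi$ and $(\p\Phi)^2$, which are Lipschitz. Since $\nabla^2\Phi=\frac12\cos2\phi\,(r\omega'+4\omega)$, the Ricci tensor has modulus of continuity $C\omega$.

Launch a particle from the origin along the $x$ axis with $\dot x=s>0$. Conservation of energy gives $(1-4\Phi^2)\,\dot x^2=s^2+x^2L(x)$. For any $m$, the particle therefore reaches $x=ms$ within a proper time $L(ms)^{-1/2}\,{\rm arsinh}\,(mL(ms)^{1/2})$, which tends to zero with $s$. So $x(\tau)/s\to\infty$ for each small $\tau>0$. Hence {\it for each such non--Dini modulus of the Ricci tensor, deviation vectors can fail to exist}.

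We next show that the exponent 2 in (F) is needed, by a construction in the spirit of Hartman and Wintner \cite{HW}. In the metric $ds^2=-e^{2\Phi(u,\bar u)}du\,d\bar u+dx^2+dy^2$, a curve $\bar u=u+\zeta(u)$, $x=y=0$, is a geodesic path if
\begin{equation}\label{path}
\zeta''/(1+\zeta')=2\,\Phi_u-2\,(1+\zeta')\,\Phi_{\bar u}\ .
\end{equation}
For large $k$ put $w_k=2^{-k^2}$ and $I_k=[2^{-k}-w_k,2^{-k}+w_k]$. Let $\eta\ge0$ be smooth, with unit integral and support in $[-1,1]$. Let $\zeta$ and $f$ be $C^1$ and Lipschitz respectively, vanish for $u\le0$, and satisfy
\[
\zeta''=\sum_kw_k\,\eta\!\left(\frac{u-2^{-k}}{w_k}\right),\qquad f'=-2\zeta b\ ,\qquad b=-\frac{\zeta''}{4\zeta(1+\zeta')(2+\zeta')}\ .
\]
Suppose that near the curves $\bar u=u$ and $\bar u=u+\zeta(u)$, for $u\neq0$,
\begin{equation}\label{Phi}
\Phi=f(u)+(\bar u-u)\,(\bar u-u-\zeta(u))\,b(u)\ .
\end{equation}
Substitution shows that both curves satisfy (\ref{path}), with $\p\Phi$ bounded along them. They coincide for $u\le0$ and are distinct for $u>0$.

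It remains to realise (\ref{Phi}) in the form (F). On $I_k$ we have $\zeta\ge C^{-1}2^{-5k}w_k^2$ and $\zeta+\zeta'\le Cw_k^2$, so $|b|+w_k|b'|\le C2^{5k}/w_k$. For $u\in I_k$ put $s_k=(\bar u-2^{-k})/w_k$. The second term of (\ref{Phi}) is then $\sum_{m=0}^2a_{km}(u)\,s_k^m$, where $a_{km}$ is supported in $I_k$ and $|a_{km}|+w_k|a_{km}'|\le Ch_k^2$, with $h_k^2=2^{5k}w_k$. With a cutoff $\chi$ equal to one on $[-2,2]$ define
\[
A_m=\sum_k\frac{a_{km}}{h_k}\ ,\qquad\bar A_m=\sum_kh_k\,s_k^m\,\chi(s_k)\ ,\qquad\Phi=f(u)+\sum_{m=0}^2A_m(u)\,\bar A_m(\bar u)\ .
\]
This agrees with (\ref{Phi}) near both curves. The profile $f$ is Lipschitz, and for every $1\le p<2$
\[
\int\left(|A_m'|^p+|\bar A_m'|^p\right)\le C\sum_k2^{5kp/2}\,w_k^{1-p/2}<\infty\ .
\]
Hence {\it two crossing signals whose profiles lie in $W^{1,p}$ for every $p<2$ can make a time--like geodesic branch}.

\end{document}
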